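# Putting Dogs in Boxes: On Embedding the Fréchet Distance in 1D into Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard way to index or cluster complicated objects is to replace them by vectors so that distances are roughly preserved. It has long been open how well this can be done for the Fréchet distance, even with the natural target $\ell_\infty$. We study this question for 1-dimensional curves with $n$ vertices and polynomially bounded integer values.

We first show that every embedding into $\ell_\infty^D$ has distortion $\Omega(\sqrt{n/\log D})$. In any other normed space of dimension $D$, the distortion is still $\Omega(n^{1/3}/\sqrt{\log D})$. Both bounds also hold for the discrete Fréchet distance and for the Fréchet distance under translation or scaling.

We then give an embedding into $\ell_\infty$ with distortion $\mathcal O(\sqrt n\log n)$ and dimension $n^{\mathcal O(\log n)}$, where previous methods give nearly linear distortion. The optimal distortion in quasi-polynomial dimension is therefore $\tilde\Theta(\sqrt n)$. The lower bounds come from a topological obstruction related to the belt trick. The upper bound analyzes signatures at several length scales.

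## 1 Introduction

The Fréchet distance of two curves is the length of the shortest leash with which a person and a dog can walk along them without turning back. For curves with $n$ vertices it can be computed in near-quadratic time [1], and approximated within a constant factor in time $\mathcal O(n^{1+\varepsilon})$ [12].

For 1-dimensional curves, or *time series*, Blank, Conradi, Driemel, Kolbe, Nusser and Richter [2] minimize it over all translations or scalings in time $\tilde{\mathcal O}(n^{8/3})$. They exploit that, at a fixed length scale, a time series behaves like the discrete sequence of its signature vertices. All of these algorithms look at both curves together.

**The Fréchet distance as a norm.** The applications behind [2], such as finding similar heartbeats or stocks, involve large collections of time series. One would like to convert each of them into a vector once, and from then on only compare vectors.

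The natural target is $\ell_\infty$. The Fréchet distance is a maximum, bounded subsets of $\ell_\infty^{\Omega(n)}$ embed into it isometrically, and $\ell_\infty$ admits efficient approximate near neighbor search [13]. An embedding into $\ell_\infty^D$ is a list of $D$ features, such as the first or the largest value, each of which changes by at most the Fréchet distance. We ask how well a manageable number of features can approximate the distance, and whether another norm could do much better.

**Related work.** The survey of Indyk and Matoušek [15] lists the embeddability of the Fréchet distance into $\ell_\infty$ as open. Some bound on the values is needed, since otherwise curves of constant complexity already have unbounded doubling dimension [6].

Related distances do have good embeddings. The Hausdorff distance of point sets in a fixed-dimensional grid embeds into polynomial-dimensional $\ell_\infty$ with distortion $1+\varepsilon$ [8]. Edit distance embeds into $\ell_1$ with distortion $n^{o(1)}$ [20].

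For the Fréchet distance, Driemel and Krivošija [5] analyze random projections, and Driemel and Silvestri [7] give a hashing scheme with approximation factor $\mathcal O(n)$. Near neighbor structures with small factors have costs exponential in the curve complexity, or in a root of it [4, 10, 14].

The best embedding into $\ell_\infty$ known to us uses nothing about curves. By a theorem of Matoušek [18], every $N$-point metric embeds into $\ell_\infty^{\mathcal O(kN^{1/k}\log N)}$ with distortion $2k-1$. For time series in quasi-polynomial dimension, this gives distortion $n/\mathrm{polylog}\,n$. We know of no earlier result that excludes constant distortion in dimension $\mathrm{poly}(n)$.

### 1.1 Our Contributions

Let $\mathcal T_{n,\Phi}$ be the set of time series with at most $n$ vertices, all in $\{0,\dots,\Phi\}$, equipped with the continuous Fréchet distance. Let $\mathcal T_n=\mathcal T_{n,n}$.

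**Theorem 1.** *Every embedding of $\mathcal T_n$ into $\ell_\infty^D$ has distortion $\Omega\big(\sqrt{n/\log(2D)}\big)$.*

**Theorem 2.** *Every embedding of $\mathcal T_n$ into any normed space of dimension $D$ has distortion $\Omega\big(n^{1/3}/\sqrt{\log(2D)}\big)$.*

**Theorem 3.** *For $\Phi\ge n$, the space $\mathcal T_{n,\Phi}$ embeds into $\ell_\infty^D$ with $D=\Phi^{\mathcal O(\log n)}$ and distortion $\mathcal O(\sqrt n\log\Phi)$.*

Theorems 1 and 3 determine the optimal distortion in quasi-polynomial dimension up to polylogarithmic factors. For constant distortion, Theorem 1 requires $2^{\Omega(n)}$ features. This is close to the $2^{\mathcal O(n\log n)}$ features needed to list the distances to all members of $\mathcal T_n$. Theorem 2 shows that no norm of dimension $2^{n^{o(1)}}$ avoids polynomial distortion.

The bounds carry over to the measures studied in [2].

**Corollary 4.** *Theorems 1 and 2 also hold for the discrete Fréchet distance, for the Fréchet distance under translation, and for the Fréchet distance under scaling. Theorem 3 also holds under translation.*

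**The remaining gaps.** Theorem 3 is an existence result, and we do not claim that the embedding can be computed efficiently. We also leave open whether polynomial dimension suffices for it. For general norms, the correct exponent lies between $1/3$ and $1/2$.

### 1.2 Technical Overview

The lower bounds take three steps.

1. We deform a sequence of spikes of height $q$ into a sequence with one more spike, in $\mathcal O(q)$ unit steps. Every intermediate curve is nearly periodic, so a spike can be pushed through it at unit cost. Yet no intermediate curve can absorb a spike.
2. We chain many such deformations. Completing any one of them creates a spike, and the curve barely records which one it was. The parity of the number of created spikes remains visible at distance $\Omega(q)$.
3. A feature that detects this parity must react to every link of the chain. A volume argument for $\ell_\infty$, and a Fourier argument for general norms, show that it can then succeed only rarely.

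The upper bound also takes three steps.

1. Counting signature vertices at a suitable scale locates each point of a curve up to about $\sqrt n$ vertices.
2. Within such a window, either $\mathcal O(\log n)$ signature values single out one place, called an *anchor*, or the signature is nearly periodic.
3. Between two anchors the curve can be approximated by a description of $\tilde{\mathcal O}(\sqrt n)$ bits. A few features suffice to compare curves with such short descriptions.

**A note on borrowed ideas.** Signatures are due to Driemel, Krivošija and Sohler [6]. We use their nesting across scales, as [2] does for scaling. Choosing a scale with few borderline edges also appears in [11].

Quotients of tori as hard instances go back to Khot and Naor [17], and our volume argument is in the spirit of [9]. Comparing a norm with a Euclidean one before smoothing is a standard device, see [19]. Our anchors adapt Vishkin's deterministic sampling [21], the short descriptions are Lempel–Ziv parses [22], and the final sampling step follows Bourgain [3] and Matoušek [18].

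## 2 Preliminaries

A time series $P=\langle P(1),\dots,P(n)\rangle$ is the piecewise linear function on $[1,n]$ with these vertices. Its restriction to $[s,t]$ is the *subcurve* $P[s,t]$, which may be a single point. A *traversal* runs through two curves continuously and monotonically, and its *cost* is the largest difference between matched values. The Fréchet distance $d_F$ is the minimum cost of a traversal.

A map $f$ into a normed space has *distortion* at most $c$ if, after rescaling,
$$d_F(P,Q)/c\le\|f(P)-f(Q)\|\le d_F(P,Q)\quad\text{for all }P,Q.$$

A curve is *$\theta$-monotone* if it never drops by more than $\theta$, or never rises by more than $\theta$. We use three standard facts.

- **(F1)** Curves with equally many vertices are within the largest difference of corresponding vertices. Traversals of consecutive subcurves can be concatenated.
- **(F2)** If $P$ has diameter at most $w$ between $s$ and $s'$, and also between $t$ and $t'$, then $d_F(P[s,t],P[s',t'])\le w$.
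- **(F3)** A $\theta$-monotone curve is within $\theta$ of the segment joining its endpoints.

### 2.1 Signatures and Their Stability

Attach to $P$ a first and a last vertex of value $-\infty$. Keep one vertex for each local extremum, and give all other vertices *life* $0$. While an edge of finite length exists, take the leftmost shortest one, discard both of its endpoints, and give them its length as their life. The surviving vertex of $P$ has life $\infty$.

For $\theta>0$, the vertices of life at least $\theta$ are the *$\theta$-vertices*, and they form the *$\theta$-signature*. They are alternately peaks and valleys, and they cut the extended curve into *pieces*.

Discarding a shortest edge merges three pieces into one. The new edge is at least as long as each of the three, and no backward move in the new piece exceeds the discarded edge. By induction, every piece of the $\theta$-signature has the following properties:

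- it attains its extremes at its endpoints;
- these extremes differ by at least $\theta$;
- it contains no move of size $\theta$ or more against its direction.

Let $\mathrm{cnt}_\theta(P,t)$ be the number of $\theta$-vertices in $[1,t]$.

**Lemma 5.** *If $d_F(P[1,t],P'[1,t'])\le w<\theta/2$, then*
$$\mathrm{cnt}_{\theta+2w}(P,t)-2\le \mathrm{cnt}_\theta(P',t')\le \mathrm{cnt}_{\theta-2w}(P,t)+2 .$$

*Proof.* The $\theta$-vertices of $P'$ up to $t'$ yield $\mathrm{cnt}_\theta(P',t')-1$ successive alternating moves of size at least $\theta-2w$ in $P[1,t]$. No such move fits into an oppositely directed piece of the $(\theta-2w)$-signature. Each move therefore overlaps a piece of its own direction, and different moves overlap different such pieces. At most $\mathrm{cnt}_{\theta-2w}(P,t)+1$ pieces meet $[1,t]$. This proves the right inequality. The left one follows by exchanging the curves. ∎

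**Lemma 6 (stability).** *Let $e_1<\dots<e_m$ be consecutive $\theta$-vertices of $P$, and let $w<\theta/2$. Suppose that no vertex in $[e_1,e_m]$ has life in $[\theta-2w,\theta+2w]$. Take a traversal of cost at most $w$ of $P[e_1,e_m]$ and a subcurve of $P'$, matching each $e_j$ to $s_j$.*

*Then $P'$ has consecutive $\theta$-vertices $e'_2<\dots<e'_{m-1}$ such that $e'_j$ has the same type as $e_j$,*
$$s_{j-1}<e'_j<s_{j+1},\qquad\text{and}\qquad |P'(e'_j)-P(e_j)|\le w .$$

*Proof.* The $e_j$ are consecutive in both the $(\theta-2w)$-signature and the $(\theta+2w)$-signature. Hence $P'[s_j,s_{j+1}]$ moves by at least $\theta$ in the direction of the $j$-th piece, and has no opposite move of size $\theta$.

Let $e_j$ be a peak, and let $z$ maximize $P'$ on $[s_{j-1},s_{j+1}]$. Then $P'(z)$ is within $w$ of $P(e_j)$ and exceeds both $P'(s_{j\pm1})$ by at least $\theta$. Let $e'_j$ be the peak of a piece of $P'$ containing $z$. If $e'_j$ were outside $(s_{j-1},s_{j+1})$, this piece would contain a backward move of size $\theta$. So $e'_j$ lies inside and is also a maximizer. Valleys are symmetric.

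It remains to show that $e'_j$ and $e'_{j+1}$ are consecutive. Say $e_j$ is a peak. If $e'_{j+1}<e'_j$, then $P'$ rises by at least $\theta$ within $[s_j,s_{j+1}]$, which is impossible.

Now suppose there are $\theta$-vertices between $e'_j$ and $e'_{j+1}$. The first of them lies after $s_j$, because $P'$ has no drop of size $\theta$ on $[s_{j-1},s_j]$. Likewise, the last lies before $s_{j+1}$. Then $[s_j,s_{j+1}]$ contains a rising piece, which is again impossible. ∎

### 2.2 Spike Words

We identify a *word* $a_1\cdots a_m$ of nonnegative numbers with the time series $\langle0,a_1,0,\dots,0,a_m,0\rangle$. Inserting or deleting zero entries changes no distance.

**Lemma 7.** *If two words are within distance $\delta$, there is an order-preserving partial matching between their entries that covers all entries larger than $2\delta$, and in which matched entries differ by at most $\delta$.*

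*Proof.* Fix a traversal of cost at most $\delta$. Match $a_i$ with $b_j$ if, at some moment, the two curves are on these spikes and both are above $\delta$. This covers every entry larger than $2\delta$.

While one curve stays above $\delta$, the other stays positive and so remains on the same spike. Hence we obtain an order-preserving matching. The same observation shows that the top of $a_i$ is traversed together with a point of spike $b_j$, so $b_j\ge a_i-\delta$. The reverse inequality is symmetric. ∎

## 3 The Belt Construction

Fix an integer $q\ge2$. A *triple* is a word of three integers in $\{0,\dots,q\}$, at least one of which equals $q$. Let $\mathsf s=(q,0,0)$. A *belt* is a sequence of triples that begins and ends with $\mathsf s$, and in which consecutive triples differ by at most $1$ in each entry. We read belts as words. A concatenation of belts is a belt.

### 3.1 Creating a Spike

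**Lemma 8.** *Let $T=4q+1$. There are belts $W_0,\dots,W_T$, each of at most $6q+2$ triples, with $W_0=\mathsf s^{6q+1}$, $W_T=\mathsf s^{6q+2}$ and $d_F(W_i,W_{i+1})\le1$.*

*Proof.* Any belt of $m$ triples can be turned into $\mathsf s^m$ in $2q$ unit steps through belts. First increase all first entries by one, $q$ times, capping at $q$. Then decrease all other entries by one, $q$ times, stopping at $0$. It therefore suffices to find belts of $6q+1$ and $6q+2$ triples within distance $1$.

Put $x_i=\min(q,2q-i)$ and $y_i=\min(q,i)$. Call the three positions of a triple *tracks*. A *handover* from one track to another consists of $2q-1$ triples. The $i$-th has $x_i$ on the old track, $y_i$ on the new track, and $0$ on the third. After deleting zeros, a handover reads
$$h^+=x_1y_1\cdots x_{2q-1}y_{2q-1}\qquad\text{or}\qquad h^-=y_1x_1\cdots y_{2q-1}x_{2q-1},$$
according to whether the new track comes after or before the old one.

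The first belt visits the tracks $1,2,3,1$. At each visit it has one triple whose only nonzero entry is on that track, and consecutive visits are joined by handovers. The second belt visits the tracks $1,3,2,1$ in the same way, but has two triples at track $2$. These belts have $6q+1$ and $6q+2$ triples, and they read
$$q\,h^+\,(q\,h^+)\,q\,h^-q\qquad\text{and}\qquad q\,h^+\,(q\,h^-q)\,q\,h^-q .$$
Since $x_0=y_{2q}=q$ and $y_0=0$, the bracketed parts are
$$x_0y_0\,x_1y_1\cdots x_{2q-1}y_{2q-1}\qquad\text{and}\qquad x_0y_1\,x_1y_2\cdots x_{2q-1}y_{2q}.$$
These differ by at most $1$ in each entry. ∎

### 3.2 Chains of Belts

For an integer $x=zT+i\ge0$ with $0\le i<T$, let $W(x)=W_i\,\mathsf s^z$. By Lemma 8, $d_F(W(x),W(x+1))\le1$. Also $W(x+T)=W(x)\,\mathsf s$.

Let $V$ be the concatenation of the pairs
$$(q,q),\ (q,q-1),\ \dots,\ (q,0),\ (q-1,0),\ \dots,\ (0,0).$$
Shifting $V$ by $z$ pairs shows that $d_F(\mathsf s^{2z}V,V)\le z$. For $x\in\mathbb Z_{\ge0}^r$ define
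$$\Gamma(x)=W(x_1)\cdots W(x_r)\,V .$$
If all $x_j\le4T$, then $\Gamma(x)$ has at most $85qr$ vertices. We write $u_j$ for the $j$-th unit vector.

**Lemma 9.** *Let $x,y\in\mathbb Z_{\ge0}^r$.*

1. *$d_F(\Gamma(x),\Gamma(y))\le\|x-y\|_\infty$.*
2. *Suppose $y=x+T\lambda$ for an integer vector $\lambda$, and let $\Lambda_i=\lambda_1+\dots+\lambda_i$. If $\Lambda_r$ is even, then $d_F(\Gamma(x),\Gamma(y))\le2\max_i|\Lambda_i|$.*
3. *$d_F(\Gamma(x),\Gamma(x+Tu_r))\ge q/6$.*

*Proof.* Part 1 follows from (F1) and the triangle inequality.

For part 2, write $\Gamma(x)=BV$ and $\Gamma(y)=B'V$, and put $h=\max_i|\Lambda_i|$. By symmetry, assume $\Lambda_r\ge0$. The belts $B\mathsf s^{\Lambda_r}$ and $B'$ have equally many triples. They consist of the same belts $W_i$, displaced by at most $h$ triples and separated by runs of $\mathsf s$.

Thus every triple of $B'$ occurs in $B\mathsf s^{\Lambda_r}$ at most $h$ places away. The two belts therefore differ by at most $h$ in every entry. Finally, $d_F(\mathsf s^{\Lambda_r}V,V)\le h$.

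For part 3, the two words are $BV$ and $B\mathsf sV$. Suppose they are within $\delta<q/6$, and take the matching of Lemma 7. We claim that every entry of $B$ equal to $q$ is matched to its own copy. This holds for the first entry, since both copies of it must be matched.

Suppose the claim holds at index $i$, and let $i'\le i+5$ be the next index with entry $q$. Both copies of $i'$ are matched. If they are not matched to each other, then in one of the words $i'$ is matched to an index $j_1$ with $i<j_1<i'$ and entry at least $q-\delta$.

The copy of $j_1$ in that same word must then be matched to some $j_2$ with $i<j_2<j_1$ and entry at least $q-2\delta$. Since $q-4\delta>2\delta$, we can continue until $j_5$. But at most four indices lie between $i$ and $i'$. This proves the claim.

What remains is a matching between $V$ and $qV$. Let $i=\lfloor\delta\rfloor+1$. The first $2i+2$ entries of both words are at least $q-i>2\delta$, so they are matched in order. The last of these entries are $q-i$ and $q$, which differ by more than $\delta$. This is a contradiction. ∎

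## 4 The Lower Bounds

Let $f$ be an embedding of $\mathcal T_n$ with distortion $c$, scaled as in Section 2. We may assume that $n$ is large.

### 4.1 Embeddings into $\ell_\infty$

*Proof of Theorem 1.* Assume $c\le\sqrt n$, as otherwise there is nothing to prove. Put $q=36\lceil c\rceil$ and $r=\lfloor n/(85q)\rfloor$. Let $g$ range over the $2D$ functions $\pm f_i\circ\Gamma$. By Lemma 9(3), the sets
$$A_g=\{x\in\{0,\dots,2T-1\}^r : g(x+Tu_r)-g(x)\ge6\}$$
cover their box.

Fix $g$. By Lemma 9(1), the set $A_g+\{0,1\}^r$ is contained in
$$A'=\{x\in\{0,\dots,2T\}^r : g(x+Tu_r)-g(x)\ge4\}.$$
The set $A'$ cannot contain both $x$ and $x+Tu_j$. Otherwise,
$$[g(x+Tu_r)-g(x+Tu_j)]+[g(x+Tu_j+Tu_r)-g(x)]\ge8,$$
whereas Lemma 9(2) bounds the two brackets by $2$ and $4$.

Consequently, every axis-parallel run of consecutive points in a subset of $A'$ has at most $T$ points. Starting from $A_g$, add the sets $\{0,u_j\}$ one after another. In step $j$, every maximal run in direction $j$ gains a point, so the size grows by a factor of at least $1+1/T$. Hence
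$$(1+1/T)^r|A_g|\le(2T+1)^r .$$
Since the sets $A_g$ cover $(2T)^r$ points,
$$2D\ge\Big(\frac{2T+2}{2T+1}\Big)^r\ge e^{r/(2T+2)}=e^{\Omega(n/c^2)} .\qquad∎$$

### 4.2 Embeddings into Arbitrary Norms

We use John's theorem [16]: every $D$-dimensional normed space has a Euclidean norm $|\cdot|$ with $\|v\|\le|v|\le\sqrt D\,\|v\|$.

*Proof of Theorem 2.* Put $r=T^2$, and choose $q=\Theta(n^{1/3})$ with $85qr\le n$. Let $\sigma=\big\lceil\sqrt{\ln(2\sqrt D)}\,\big\rceil$. We show that $c\ge q/(216\sigma)$. This is trivial if $\sigma>T/2$, so assume $\sigma\le T/2$.

Let $G=\mathbb Z_T^{r-1}\times\mathbb Z_{2T}$. Represent $X\in G$ by least nonnegative residues, put $X_0=0$, and define
$$x_j=X_j-X_{j-1}+2T,\qquad F(X)=f(\Gamma(x)).$$
Let $X^*=X+Tu_r$ and $g(X)=F(X)-F(X^*)$. Then $g(X^*)=-g(X)$. By Lemma 9(3), $\|g(X)\|\ge q/(6c)$ for every $X$.

Choose $\zeta_1,\dots,\zeta_r$ independently and uniformly from $\{-\sigma,\dots,\sigma\}$, and let $Z_i=\zeta_1+\dots+\zeta_i$. The vector associated with $X+Z$ is $x+\zeta+T\lambda$, where $\Lambda_r$ is even and $|\Lambda_i|\le|Z_i|/T+2$. Doob's inequality gives $\mathbb E\max_i|Z_i|\le2\sigma\sqrt r=2\sigma T$. By Lemma 9(1) and (2),
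$$\mathbb E\,\|F(X+Z)-F(X)\|\le\sigma+4\sigma+4\le9\sigma .$$
So the average $Mg(X)=\mathbb E\,g(X+Z)$ satisfies $\|g(X)-Mg(X)\|\le18\sigma$.

Because $g(X^*)=-g(X)$, the Fourier expansion of $g$ contains only characters
$$\exp\Big(2\pi i\Big(\sum_{j<r}\frac{k_jX_j}{T}+\frac{k_rX_r}{2T}\Big)\Big)\qquad\text{with $k_r$ odd.}$$
The operator $M$ multiplies such a character by $\prod_j\mathbb E\,e^{2\pi i\xi_j\zeta_j}$, where each $\xi_j$ is an odd multiple of $1/(2T)$.

Let $\xi\in[1/(2T),1/2]$ be the distance from $\xi_j$ to the integers, and put $N=2\sigma+1$. The $j$-th factor has absolute value $|\sin\pi N\xi|/(N\sin\pi\xi)$. If $N\xi\ge1$, this is at most $1/2$. Otherwise, the product formula for the sine bounds it by
$$\frac{1-N^2\xi^2}{1-\xi^2}\le1-(N^2-1)\xi^2 .$$
In both cases it is at most $1-\sigma^2/T^2$. The whole multiplier thus has absolute value at most $e^{-\sigma^2}$.

Write $\|\cdot\|_{L_2}$ for the quadratic mean of $\|\cdot\|$ over $G$. Parseval's identity and John's theorem give
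$$\|Mg\|_{L_2}\le\sqrt D\,e^{-\sigma^2}\|g\|_{L_2}\le\tfrac12\|g\|_{L_2}.$$
Hence $q/(6c)\le\|g\|_{L_2}\le2\|g-Mg\|_{L_2}\le36\sigma$. ∎

## 5 The Embedding

We first treat a single length scale.

**Proposition 10.** *Let $\Psi\ge n$ be an integer, and let $\mathcal X$ be a set of at most $\Psi^n$ time series, each with at most $n$ vertices and values in $[0,\Psi]$. There are $\Psi^{\mathcal O(\log n)}$ functions on $\mathcal X$, all 1-Lipschitz, with the following property. If each of them differs by less than $1$ on $P$ and $Q$, then $d_F(P,Q)=\mathcal O(\sqrt n\log\Psi)$.*

We may assume that $n$ is large. Set
$$\ell=\lceil\log_2n\rceil+1,\quad \gamma=4\ell+2,\quad L=\lceil\sqrt n\rceil,\quad H=100\gamma L,\quad \Delta=\lceil9n/H\rceil+2 .$$
Then $(4\ell+5)\Delta<L/2$, and in particular $10\Delta\le L$.

### 5.1 Tests and Descriptors

A *test* consists of properties $\Pi_0,\Pi_1,\Pi_2$ of curves such that $\Pi_k(P)$ and $d_F(P,P')\le1$ imply $\Pi_{k+1}(P')$. We call $k$ the *slack*.

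The functions of Proposition 10 are the distances to the nonempty sets $\{P'\in\mathcal X:\Pi_k(P')\}$, for $k\in\{0,1\}$ and all tests defined below. Call $P$ and $Q$ *indistinguishable* if all these functions differ by less than $1$ on them. In that case, every test satisfies
$$\Pi_k(P)\Rightarrow\Pi_{k+1}(Q)\qquad\text{and}\qquad \Pi_k(Q)\Rightarrow\Pi_{k+1}(P).\tag{1}$$

A *pointed curve* is a pair $(P,t)$. The distance of two pointed curves is the least cost of a traversal that matches their two points. A *descriptor* is a set of pointed curves $(P',t')$ of one of three kinds.

- **End.** The point $t'$ is the first point of $P'$; or it is the last point.
- **Plain.** For given $\theta,p,v$, we have $\mathrm{cnt}_\theta(P',t')=p$ and $\lfloor P'(t')\rfloor=v$.
- **Sampled.** For given $\theta,p,\tau$, we have $\mathrm{cnt}_\theta(P',t')=p$, and $t'$ is a $\tau$-vertex of a given type. Moreover, a given list of at most $\ell$ conditions holds. Each condition says that the $\tau$-vertex at a given offset from $t'$ exists and has value at least $v$, or that it exists and has value at most $v$.

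All parameters are integers of absolute value $\mathcal O(\Psi)$, so there are $\Psi^{\mathcal O(\log n)}$ descriptors.

For a descriptor $U$, let $U^k(P)$ be the set of points $t$ such that $(P,t)$ is within distance $k$ of a member of $U$. A traversal of cost at most $1$ between $P$ and $P'$ matches points of $U^k(P)$ only with points of $U^{k+1}(P')$.

**Definition 11 (anchor).** A point $t$ of $P$, together with a descriptor $U$, is an *anchor* if $t\in U^0(P)$ and any two points of $U^2(P)$ enclose a subcurve of diameter at most $15H$.

Both endpoints of $P$ are anchors with their end descriptors.

### 5.2 Anchors and Repetitions

Fix $P\in\mathcal X$. By averaging, we can choose two integer thresholds:

- $\theta_0\in[H,2H]$, such that at most $9n/H$ vertices have life within $4$ of $\theta_0$;
- $\theta_1\in[5H,6H]$, such that at most $L$ vertices have life within $2\gamma$ of $\theta_1$. We call these vertices *critical*.

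The *position* of a point is $\mathrm{pos}(t)=\mathrm{cnt}_{\theta_0}(P,t)$. If a descriptor $U$ prescribes $\mathrm{cnt}_{\theta_0}=p$, then Lemma 5 gives
$$|\mathrm{pos}(t)-p|\le\Delta\qquad\text{for all }t\in U^2(P).\tag{2}$$

*Block* $b$ consists of the points with $bL\le\mathrm{pos}(t)<(b+1)L$. There are at most $L+1$ blocks. A block is *inner* if at least three blocks precede it and at least three follow it. Its *window* consists of the blocks $b-2,\dots,b+2$.

Call block $b$ *repetitive* if its $\theta_1$-vertices split into $\mathcal O(1+c_b)$ single vertices and runs of consecutive vertices, where $c_b$ is its number of critical vertices, and the following holds. For each run there is a $\rho\ge1$ such that every vertex of the run has value within $\gamma$ of the $\theta_1$-vertex $\rho$ places earlier, and this earlier vertex lies in block $b-1$ or $b$.

**Lemma 12.** *Every inner block $b$ is repetitive, or its window contains an anchor $t$ whose descriptor prescribes $\mathrm{cnt}_{\theta_0}=\mathrm{pos}(t)$.*

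*Proof.* Let $I_p=\{t:|\mathrm{pos}(t)-p|\le\Delta\}$. Suppose first that $P$ is $7H$-monotone on some $I_p$ inside the window. Take a point of position $p$ with its plain descriptor $U$. By (2), all points of $U^2(P)$ lie in $I_p$, and their values differ by at most $5$. Any two of them enclose diameter at most $14H+5$, so we have an anchor. From now on, assume:

$(*)$ $P$ is not $7H$-monotone on any $I_p$ inside the window.

The window contains $5L$ vertices of life at least $\theta_0$, and $45L<H$. Hence there is an integer $\tau\in[3H,4H]$ such that no vertex of the window has life within $4$ of $\tau$. Let $e_1<\dots<e_m$ be the $\tau$-vertices of the window, with values $v_1,\dots,v_m$.

By $(*)$, every $I_p$ inside the window contains one of them. So consecutive ones differ in position by at most $2\Delta+1$, and each block of the window contains at least three.

*Step 1: sampling.* Among the blocks $b-1,b,b+1$, let $B$ have the fewest $\tau$-vertices, say $\kappa$. We maintain a *center* $e_i$ in $B$ and a list of conditions, initially empty. The first center has position within $\Delta$ of the middle of $B$. A $\tau$-vertex *passes with error $w$* if it lies in $B$, has the type of the center, and satisfies all conditions up to an additive $w$.

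After $a$ rounds, we will have the following invariants:

- the center passes with error $2a$;
- its position has moved by at most $4a\Delta$;
- at most $\kappa/2^a$ vertices pass with error $2\ell$.

As long as $a\le\ell$, the center is among the last-mentioned vertices. This forces $a<\ell$.

In a round, look for a vertex $e_{i'}\ne e_i$ that passes with error $2a+2$ and has position within $4\Delta$ of the center. If there is none, go to Step 2. Otherwise put $\sigma=|i-i'|<\kappa$. If
$$|v_j-v_{j-\sigma}|\le\gamma\qquad\text{for all $e_j$ in block $b$,}\tag{3}$$
go to Step 3.

If (3) fails at $j$, then $|v_{i+o}-v_{i'+o}|>\gamma$ for the offset $o=j-\max(i,i')$. Applied to any $\tau$-vertex of $B$, this offset leads to an index within $\kappa$ of $j$, and thus into the blocks $b-1,b,b+1$.

Consider two conditions at offset $o$. The first demands at least the larger of the two values, rounded down. The second demands at most the smaller value, rounded up. No vertex satisfies both with error $2\ell$. Add the one that is satisfied, with this error, by at most half of the vertices that passed with error $2\ell$. Move the center to whichever of $e_i,e_{i'}$ satisfies it exactly. The invariants are preserved.

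*Step 2: an anchor.* Let $U$ be the sampled descriptor given by $\theta_0$, $\mathrm{pos}(e_i)$, $\tau$, the type of $e_i$, and the conditions relaxed by $2a$. Then $e_i\in U^0(P)$.

Take $t\in U^2(P)$, witnessed by $(P',t')\in U$. By (2), the point $t$ lies in $B$. Apply Lemma 6 to $e_1,\dots,e_m$ with $w=2$, using a traversal that matches $t$ with $t'$. Since $e_3<t<e_{m-2}$, we have $e'_2<t'<e'_{m-1}$. As $t'$ is a $\tau$-vertex, $t'=e'_j$ for some $j$.

It follows that $t\in[e_{j-1},e_{j+1}]$ and $|P(t)-v_j|\le4$. The position of $e_j$ is within $3\Delta+1\le4\Delta$ of the center, so $e_j$ lies in $B$. By Lemma 6, it passes with error $2a+2$. Therefore $j=i$.

All points of $U^2(P)$ thus lie in the two pieces at $e_i$ and have value within $4$ of $v_i$. Any two of them enclose diameter at most $\tau+4$, so $e_i$ is an anchor.

*Step 3: repetition.* Let $\hat P$ be the curve through the $\tau$-vertices of $P$. The deletion process for $P$ passes through $\hat P$, so both curves assign the same lives to these vertices.

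The critical vertices cut the $\theta_1$-vertices of block $b$ into $\mathcal O(1+c_b)$ single vertices and sequences $f_1<\dots<f_h$ with no critical vertex in $[f_1,f_h]$. We treat $f_1$ and $f_h$ as single vertices too.

By (3) and (F1), the subcurve $\hat P[f_1,f_h]$ is within $\gamma$ of the subcurve of $\hat P$ that lies $\sigma$ vertices earlier. Let $s_j<f_j$ be the vertex $\sigma$ places before $f_j$ on $\hat P$. It lies in block $b-1$ or $b$, because $\sigma<\kappa$. Lemma 6 yields consecutive $\theta_1$-vertices $f'_2,\dots,f'_{h-1}$ with
$$s_{j-1}<f'_j<s_{j+1}<f_{j+1},$$
whose values are within $\gamma$ of those of $f_2,\dots,f_{h-1}$. So each $f'_j$ lies $\rho$ places before $f_j$ in the $\theta_1$-signature, for a common $\rho\ge0$.

It remains to exclude $\rho=0$. In that case $f_j<s_{j+1}$, so the $\sigma+1$ consecutive $\tau$-vertices from $s_{j+1}$ to $f_{j+1}$ lie in one piece of the $\theta_1$-signature. The first and last of them differ by at most $\gamma$, and the last is an extreme of the piece. They therefore span a range of at most $\theta_1+\gamma$.

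By (3), all $\tau$-vertices of block $b$ then span a range of at most $\theta_1+\gamma+2\gamma L\le7H$. The same holds for the part of $P$ between them, which contains some $I_p$. This contradicts $(*)$. ∎

Among the anchors provided by Lemma 12, choose a maximal set whose positions differ pairwise by at least $L$. Add the two endpoints of $P$. This gives anchors $t_0\le\dots\le t_h$ with descriptors $U_0,\dots,U_h$. We call the subcurves $P[t_j,t_{j+1}]$ *stretches*. By maximality, all but $\mathcal O(1)$ of the blocks meeting a stretch are repetitive.

### 5.3 Short Descriptions of Stretches

A *program* builds an integer sequence of length at most $n$ using two kinds of instructions. The first appends an integer from $[0,\Psi]$. The second appends a given number of entries, each a copy of the entry a given distance before it.

A *reference* is a curve obtained by taking a contiguous part of the output of a program with at most $C_0L$ instructions, and adding an integer from $[0,\Psi]$ at each end. Here $C_0$ is a sufficiently large constant. The set $\mathcal R$ of references satisfies $\log|\mathcal R|=\mathcal O(L\log\Psi)$.

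**Lemma 13.** *Every stretch is within distance $7H$ of a reference.*

*Proof.* List the values of the $\theta_1$-vertices in the blocks that meet the stretch. Call an entry *literal* if it lies in the first of these blocks, lies in a block that is not repetitive, or is a single vertex of a repetitive block. There are $\mathcal O(L)$ literals. The other entries form $\mathcal O(L)$ runs, and each of them is within $\gamma$ of an earlier *source* entry in the list.

Give literals depth $0$, and give every other entry depth one more than its source. Some residue class of depths modulo $L$ contains at most $n/L\le L$ entries. Make these entries literal as well. This leaves $\mathcal O(L)$ literals and runs, and every entry is now at most $L$ copying steps from a literal.

Round the literals down and copy exactly. The resulting program has $\mathcal O(L)$ instructions and reproduces every value up to $\gamma L+1\le H$. By (F3), the stretch is within $\theta_1\le6H$ of the curve through its endpoints and its $\theta_1$-vertices. Now apply (F1). ∎

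**Lemma 14.** *There are $\Psi^{\mathcal O(\log n)}$ tests with the following property. If $P,Q\in\mathcal X$ are indistinguishable, then for every stretch $P[t_j,t_{j+1}]$ there are points $s\le t$ with $s\in U_j^1(Q)$, $t\in U_{j+1}^1(Q)$ and*
$$d_F(P[t_j,t_{j+1}],Q[s,t])=\mathcal O(\sqrt n\log\Psi).$$

*Proof.* Let $N_R(u)$ be the number of references within distance $R$ of a curve $u$. Given descriptors $U,U'$, integers $R,a$ and a set $\mathcal S\subseteq\mathcal R$, let $\Pi_k(P)$ say that there are $s\le t$ such that

- $s\in U^k(P)$ and $t\in U'^k(P)$;
- $N_{R+3-k}(P[s,t])\le2^a$;
- $P[s,t]$ is within $R+k$ of a member of $\mathcal S$.

By the triangle inequality, this is a test. We use all $U,U'$ and all $R,a=\mathcal O(H+\log|\mathcal R|)$. The sets $\mathcal S$ are chosen below.

Fix $P$, $Q$ and a stretch $u=P[t_j,t_{j+1}]$. By Lemma 13, $N_{7H}(u)\ge1$. The count can double at most $\log_2|\mathcal R|$ times, so some integer $R$ with $7H\le R\le7H+3\log_2|\mathcal R|$ satisfies $N_{R+3}(u)\le2N_R(u)$. Choose $a$ with $2^{a-1}<N_{R+3}(u)\le2^a$. The set $X$ of references within $R$ of $u$ then satisfies $2^{a-2}<|X|\le2^a$.

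Call a subcurve of $Q$ *admissible* if it satisfies the first two conditions at slack $1$, with $U=U_j$ and $U'=U_{j+1}$. Let $Y$ be the set of references within $R+1$ of an admissible subcurve.

Cut $Q$ into at most $n\Psi$ arcs of diameter at most $1$, and put $M=(n\Psi)^2$. By (F2), subcurves that start in the same arc and end in the same arc are within distance $1$. Every admissible subcurve has $N_{R+2}\le2^a$. Hence $|Y|\le M2^a$.

Suppose that no admissible subcurve is within $2R+1$ of $u$. Then $X$ and $Y$ are disjoint. Form $\mathcal S$ by including each reference independently with probability $1/(2M2^a)$. It avoids $Y$ with probability at least $1/2$. Independently, it meets $X$ with probability at least $1/(16M)$. When both happen, $\Pi_0(P)$ holds and $\Pi_1(Q)$ fails.

There are at most $\mathcal O(n|\mathcal X|^2)$ choices of $P$, $Q$ and a stretch. By a union bound, some fixed collection of $\mathcal O(Mn\log\Psi)$ sets $\mathcal S$ for each $a$ contains a successful set for every such choice that satisfies our supposition. We use these collections.

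By (1), the supposition is then false for indistinguishable curves. So an admissible subcurve is within $2R+1=\mathcal O(\sqrt n\log\Psi)$ of $u$. ∎

### 5.4 Solving a Single Scale

*Proof of Proposition 10.* We add one more family of tests. For descriptors $U,U'$ and $\rho\in\{0,15H+5\}$, let $\Pi_k(P)$ say that there are $s\le t$ with $s\in U^k(P)$ and $t\in U'^k(P)$ such that $P[s,t]$ has diameter at least $\rho-2k$.

Let $P$ and $Q$ be indistinguishable. With $U=U'=U_j$ and $\rho=15H+5$, the test fails for $P$ at slack $2$, because $t_j$ is an anchor. By (1), it fails for $Q$ at slack $1$. So any two points of $U_j^1(Q)$ enclose diameter less than $15H+3$.

Next take $U=U_{j+1}$, $U'=U_j$ and $\rho=0$, where $1\le j\le h-2$. This test fails for $P$ at slack $2$ by (2), since the positions of the two anchors differ by at least $L>2\Delta$. Hence all points of $U_j^1(Q)$ precede all points of $U_{j+1}^1(Q)$.

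By Lemma 14, the sets $U_j^1(Q)$ are nonempty. Choose $z_j\in U_j^1(Q)$, taking the endpoints of $Q$ for $z_0$ and $z_h$. Then $z_0\le\dots\le z_h$. Lemma 14 and (F2) give
$$d_F(P[t_j,t_{j+1}],Q[z_j,z_{j+1}])=\mathcal O(\sqrt n\log\Psi)$$
for every $j$. Concatenating these traversals proves the proposition. ∎

### 5.5 Combining the Scales

*Proof of Theorem 3.* In one dimension, the Fréchet distance is either the distance between two vertices or half of such a distance, by the list of critical values in [1]. Nonzero distances in $\mathcal T_{n,\Phi}$ therefore lie in $[1/2,\Phi]$.

For each power of two $\eta\in[\Phi^{-3},\Phi]$, apply Proposition 10 with $\Psi=\Phi^4$ to the curves divided by $\eta$. Multiply the resulting functions by $\eta$. Together they define a 1-Lipschitz map into $\ell_\infty^D$ with $D=\Phi^{\mathcal O(\log n)}$.

Let $K=\mathcal O(\sqrt n\log\Phi)$ be the bound of Proposition 10, and let $d_F(P,Q)>0$. Take the largest power of two $\eta$ with $K\eta<d_F(P,Q)$. For large $n$ it lies in our range. Some function of this scale differs on $P$ and $Q$ by at least $\eta\ge d_F(P,Q)/(2K)$. ∎

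## 6 Translation and Scaling

Following [2], let
$$d_F^T(P,Q)=\min_{t\in\mathbb R}d_F(P,Q+t),\qquad d_F^S(P,Q)=\min_{s\ge0}d_F(P,sQ).$$

*Proof of Corollary 4.* The lower bounds use only the curves $\Gamma(x)$ and Lemma 9. Parts 1 and 2 of that lemma match vertices to vertices, so they hold for the discrete distance. Part 3 holds as well, because the discrete distance is at least the continuous one.

All curves $\Gamma(x)$ start at $0$ and have image $[0,q]$. For two such curves, $d_F(P,Q+t)\le\delta$ implies $|t|\le\delta$, and $d_F(P,sQ)\le\delta$ implies $|s-1|\,q\le\delta$. In either case $d_F(P,Q)\le2\delta$. On these curves, $d_F^T$ and $d_F^S$ are thus within a factor $2$ of $d_F$, and Theorems 1 and 2 carry over.

For the upper bound, an optimal translation brings the first vertices within $d_F^T(P,Q)$ of each other. Hence
$$d_F^T(P,Q)\le d_F\big(P-P(1),\,Q-Q(1)\big)\le2\,d_F^T(P,Q).$$
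Apply Theorem 3 to the curves $P-P(1)+\Phi\in\mathcal T_{n,2\Phi}$. ∎

## References

1. H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.*, 1995.
2. L. Blank, J. Conradi, A. Driemel, B. Kolbe, A. Nusser and M. Richter. Transforming dogs on the line: On the Fréchet distance under translation or scaling in 1D. arXiv:2501.12821, 2025.
3. J. Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. *Israel J. Math.*, 1985.
4. K. Bringmann, A. Driemel, A. Nusser and I. Psarros. Tight bounds for approximate near neighbor searching for time series under the Fréchet distance. *SODA*, 2022.
5. A. Driemel and A. Krivošija. Probabilistic embeddings of the Fréchet distance. arXiv:1808.01983, 2018.
6. A. Driemel, A. Krivošija and C. Sohler. Clustering time series under the Fréchet distance. *SODA*, 2016.
7. A. Driemel and F. Silvestri. Locality-sensitive hashing of curves. *SoCG*, 2017.
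8. M. Farach-Colton and P. Indyk. Approximate nearest neighbor algorithms for Hausdorff metrics via embeddings. *FOCS*, 1999.
9. U. Feige, G. Kindler and R. O'Donnell. Understanding parallel repetition requires understanding foams. *CCC*, 2007.
10. A. Filtser, O. Filtser and M. J. Katz. Approximate nearest neighbor for curves: Simple, efficient, and deterministic. arXiv:1902.07562, 2019.
11. T. van der Horst and T. Ophelders. Faster Fréchet distance approximation through truncated smoothing. *SoCG*, 2024.
12. H. Huang, Z. Wang and S. Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.
13. P. Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. *J. Comput. Syst. Sci.*, 2001.
14. P. Indyk. Approximate nearest neighbor algorithms for Fréchet distance via product metrics. *SoCG*, 2002.
15. P. Indyk and J. Matoušek. Low-distortion embeddings of finite metric spaces. In *Handbook of Discrete and Computational Geometry*, 2nd edition, 2004.
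16. F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.
17. S. Khot and A. Naor. Nonembeddability theorems via Fourier analysis. *Math. Ann.*, 2006.
18. J. Matoušek. On the distortion required for embedding finite metric spaces into normed spaces. *Israel J. Math.*, 1996.
19. A. Naor. A spectral gap precludes low-dimensional embeddings. *SoCG*, 2017.
20. R. Ostrovsky and Y. Rabani. Low distortion embeddings for edit distance. *J. ACM*, 2007.
21. U. Vishkin. Deterministic sampling: A new technique for fast pattern matching. *SIAM J. Comput.*, 1991.
22. J. Ziv and A. Lempel. A universal algorithm for sequential data compression. *IEEE Trans. Inf. Theory*, 1977.
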